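# The minimax length of confidence intervals for every linear functional in sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax length of confidence intervals for $\xi^\top\beta$ in $k$-sparse Gaussian regression with unknown design covariance. The result holds for every loading $\xi$ whenever $p\ge n^{1+\gamma}$ and $k\log^2p\le n^{1-\gamma}$, for any fixed $\gamma>0$. For a single coefficient the rate is $n^{-1/2}+(k/n)\log(e+p/k^2)$. When $k\gg\sqrt p$, this improves the known lower bound by a polynomial factor and the debiased-lasso upper bound by a factor $\log p$. The result also settles the intermediate loading regime left open by Cai and Guo (2017).

## 1. Introduction

We observe $y=X\beta+\varepsilon$. The $n$ rows of $X$ are i.i.d. $N(0,\Sigma)$ in $\mathbb R^p$, and $\varepsilon\sim N(0,\sigma^2I)$ is independent of $X$. Fix $M>1$ and $\alpha\in(0,1/2)$, and let
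$$\Theta=\{(\beta,\Sigma,\sigma):\ \|\beta\|_0\le k,\ \ M^{-1}I\preceq\Sigma\preceq MI,\ \ 0<\sigma\le1\}.$$
Consider intervals that cover $\xi^\top\beta$ with probability at least $1-\alpha$ throughout $\Theta$. Let $\mathcal L(\xi)$ be the infimum of their worst-case expected length over $\Theta$. Cai and Guo [1] posed the problem of finding $\mathcal L(\xi)$.

### Previous results

Call $\xi$ *$q$-regular* if it has $q$ nonzero entries, all of the same order.

- **Cai and Guo [1]** assume $k\lesssim n/\log p$ and $k\lesssim p^a$ with $a<1/2$. For $q$-regular $\xi$ with $q\lesssim k$, they prove $\mathcal L(\xi)\asymp\|\xi\|_2(n^{-1/2}+k\log p/n)$. This length is attained by the debiased lasso [2–4]. For $k\asymp p^a$ and $q\asymp p^b$ with $b>2a$, they prove $\mathcal L(\xi)\asymp\|\xi\|_\infty k\sqrt{\log p/n}$.
- **Javanmard and Montanari [5]** prove a lower bound for one coefficient, also for $k\lesssim p^a$ with $a<1/2$.
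- **Cai, Cai and Guo [6]** give valid inference for all loadings, and lower bounds for special classes.
- **Xie and Huang [7]** (May 2026) treat arbitrary loadings in a testing formulation, again for $k\lesssim p^a$ with $a<1/2$. Their bounds match up to logarithms when $k\lesssim\sqrt n/\log p$. For larger $k$, their lower and upper bounds are, up to logarithms,
$$\frac{H(k^2\log p)}{\sqrt n}+H(k)\frac{k\log p}{n}\qquad\text{and}\qquad H\Big(\frac n{\log p}\Big)\frac{k\log p}{n}.$$
Here $H(t)$ is the $\ell_2$ norm of the $t$ largest entries of $\xi$. These bounds can differ by a power of $n$.
- **Lu [8]** (October 2026) solves the different problem in which $\beta$ is dense and $p\asymp n$.

To my knowledge, two polynomial gaps remained. One concerns loadings with between $k$ and $k^2$ entries. The other concerns sparsity $k\gg\sqrt p$, where the rate was unknown even for $\beta_1$.

### New results

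Fix $\gamma\in(0,1)$ and assume
$$p\ge n^{1+\gamma},\qquad k\log^2p\le n^{1-\gamma}.\tag{1}$$
Define
$$\ell=\log\Big(e+\frac p{k^2}\Big),\qquad \tau=1+\frac{k\ell}{\sqrt n},\qquad \phi(x)=x^2e^{x^2-1/x^2},\qquad \psi(x)=\min\{\tau^2x^2,\phi(x)\},$$
with $\phi(0)=0$. For $\xi\ne0$, let $\lambda(\xi)>0$ be the unique solution of
$$\sum_{j=1}^p\psi(\xi_j/\lambda)=k^2 .$$

**Theorem.** There are constants $c,C,n_0>0$, depending only on $(M,\alpha,\gamma)$, such that for $n\ge n_0$, all $p$ and $k\ge1$ satisfying (1), and all $\xi\neq0$,
$$c\,\frac{k\lambda(\xi)}{\sqrt n}\le\mathcal L(\xi)\le C\,\frac{k\lambda(\xi)}{\sqrt n}.$$
The upper bound is attained by an interval of fixed length. Hence this is also the minimax rate for estimating $\xi^\top\beta$ in probability.

**Corollary.** Under (1),
$$\mathcal L(e_1)\asymp\frac1{\sqrt n}+\frac kn\log\Big(e+\frac p{k^2}\Big).$$
For $q$-regular $\xi$ with any $1\le q\le p$,
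$$\mathcal L(\xi)\asymp\frac{\|\xi\|_\infty}{\sqrt n}\min\left\{\tau\sqrt q,\ \ k\sqrt{\frac{\log(e+q/k^2)}{\log(e+k^2/q)}}\right\}.$$

Two examples show the size of the improvement.

| Setting | Previous lower bound | Previous upper bound | Minimax rate |
|---|---|---|---|
| $\xi=e_1$, $p=n^{1.1}$, $k=n^{0.9}$ | $n^{-0.45-o(1)}$, by monotonicity in $k$ | $n^{-0.1}\log n$ | $n^{-0.1}$ |
| $\xi$ has $n$ ones, $p=n^2$, $k=n^{2/3}$ | $1$, up to logarithms | $n^{1/6}$, up to logarithms | $n^{1/6}/\sqrt{\log n}$ |

The optimal estimator uses exhaustive search. A polynomial-time version is within a factor $O(\log p)$ (§2.3). So the minimax length has no polynomial statistical–computational gap.

I do not treat the boundary ranges excluded by (1). Some lower bound on $p$ is necessary, since least squares estimates $\beta_1$ at rate $n^{-1/2}$ when $p\le n/2$. I also do not determine the adaptive testing rate of [7], where the alternative is sparser than the null.

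### Ideas and credit

The starting point is the debiased prediction of Javanmard, Shao and Bien [9], which builds on [4, 6]. They split the sample and choose a correction for an arbitrary test point by a constrained program. The constraints state what the error analysis needs, and the unknown population inverse is used only to prove feasibility.

I use the same scheme with new constraints. The $\ell_\infty$ bound on the remaining bias becomes a bound on $\sum_j\phi(\cdot)$. A second program then allows that bias to be estimated nonlinearly.

The nonlinear step combines thresholding, as in [10, 11], with Fourier estimators, as in [12, 13]. The lower bound uses moment matching by duality [14]. It also uses the observation of [15, 16] that only finitely many spectral moments are accessible when $p\ge n^{1+\gamma}$. Lemma 5 proves a version of this for sparse hidden vectors, by iterated conditioning in the spirit of [17].

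### Conventions

Constants $c,C$ depend only on $(M,\alpha,\gamma)$. Asymptotic notation refers to $n\to\infty$, uniformly under (1). We write $\|\cdot\|$ for Euclidean and operator norms. Auxiliary symbols are local to each proof.

We will use
$$x^2e^{x^2-1}\le\phi(x)\le e^{2x^2}\quad(|x|\ge1),\qquad e^{-2/x^2}\le\phi(x)\le x^2e^{1-1/x^2}\quad(0<|x|\le1).\tag{2}$$
Also $\psi=\phi$ on $[-1,1]$, and $\psi(x)\ge x^2$ for $|x|\ge 1$. Dividing the argument of $\phi$ or $\psi$ by $t\ge1$ divides its value by at least $t^2$.

*Proof of the Corollary.* The function $\lambda$ is homogeneous and monotone in each $|\xi_j|$, so we may assume $\xi$ has $q$ ones. Then
$$k\lambda=\min\{\tau\sqrt q,\ k/\phi^{-1}(k^2/q)\}.$$
By (2), $\phi^{-1}(t)^2\asymp\log(e+t)/\log(e+1/t)$. For $q=1$, (1) gives $\tau\lesssim\sqrt k\lesssim k/\phi^{-1}(k^2)$. ∎

By homogeneity, we assume from now on that $\lambda(\xi)=1$. Thus $\psi_j:=\psi(\xi_j)$ satisfies $\sum_j\psi_j=k^2$, and we must prove $\mathcal L(\xi)\asymp k/\sqrt n$.

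## 2. The upper bound

Put $\vartheta=n^{-\gamma/7}$ and $m=\lceil21/\gamma\rceil$, so that $k^3\vartheta^m\le1$.

### 2.1 Estimators that are flat at zero

Let $G\sim N(0,1)$, and let $H_i$ be the Hermite polynomials with $EH_i(G)^2=i!$. If $f$ has at most linear growth, then $F(\theta)=Ef(\theta+G)$ is entire and
$$f(\theta+G)=\sum_{i\ge0}F^{(i)}(\theta)H_i(G)/i!\quad\text{in }L^2.\tag{3}$$

**Lemma 1.** For each $x\in\mathbb R$ there is a function $f_x$, of at most linear growth, such that $F_x(\theta)=Ef_x(\theta+G)$ satisfies:

- (a) $|F_x(\theta)-x\theta|\le C$ and $\operatorname{Var}f_x(\theta+G)\le C(1+\phi(x))$ for all $\theta$;
- (b) $Ef_x(\theta+G)^2\le C\min\{\phi(x),\phi(x)^4\}$ for $|\theta|\le1$;
- (c) $F_x^{(i)}(0)=0$ for $0\le i\le2m$.

*Proof.* Set $f_0=0$ and $f_{-x}=-f_x$.

Suppose $x\ge1$. Let $a_0$ be the mean of $\sin^{2m}$ over a period, and put
$$F_x(\theta)=\frac1{a_0}\int_0^{x\theta}\sin^{2m}\Big(\frac u{2m}\Big)\,du=x\theta+\sum_{i=1}^ma_i\sin(ix\theta/m).$$
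The $a_i$ depend only on $m$. This is the mean function of
$$f_x(z)=xz+\sum_{i=1}^ma_ie^{(ix/m)^2/2}\sin(ixz/m).$$
The integral formula gives (c). Since $|f_x(z)-xz|\le Ce^{x^2/2}$, (2) gives (a) and (b).

Suppose $0<x<1$. Let $f^0(z)=x\operatorname{sign}(z)(|z|-1-4/x)_+$. Then $|f^0(z)-xz|\le5$, and for $|\theta|\le1$,
$$Ef^0(\theta+G)^2\le E(|G|-4/x)_+^2\le e^{-8/x^2}\le\phi(x)^4.$$
Fix bounded functions $\omega_0,\dots,\omega_{2m}$ with $E\,\omega_i(G)H_{i'}(G)=1_{i=i'}$ for $i,i'\le2m$. Linear combinations of the $H_i1_{[-1,1]}$ will do, because their Gram matrix is invertible. Put
$$f_x=f^0-\sum_{i\le2m}E[f^0(G)H_i(G)]\,\omega_i.$$
Then (c) holds by (3). The correction is uniformly bounded by $C\phi(x)^2$, so (a) and (b) hold too. ∎

**Lemma 2.** Let $Z\sim N(\theta,R)$ in $\mathbb R^p$, with $R_{jj}=1$. Assume:

- $|R_{ij}|\le|A_{ij}|+\vartheta$ for $i\ne j$, where $\|A\|\le1$;
- a set $S$ with $|S|\le3k$ satisfies $\|R_{SS}\|\le2$ and $\|\theta_{S^c}\|_\infty\le\vartheta$;
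- $\sum_j\phi(x_j)\le k^2$.

Then
$$\Big\|\sum_{j=1}^pf_{x_j}(Z_j)-\sum_{j\in S}x_j\theta_j\Big\|_{L^2}\le Ck.$$

*Proof.* Put $G_j=Z_j-\theta_j$. Then $EH_i(G_j)H_{i'}(G_{j'})=1_{i=i'}\,i!\,R_{jj'}^i$. By Schur's inequality, the operator norms of the entrywise powers of a correlation matrix are nonincreasing in the power. So if each $g_j$ has only Hermite components of degree at least $i\ge1$, then
$$E\Big(\sum_{j\in U}g_j(G_j)\Big)^2\le\|R_{UU}^{\circ i}\|\sum_{j\in U}Eg_j(G_j)^2.\tag{4}$$
We split the coordinates into three groups.

*Coordinates in $S$.* By (a) and (4), the total bias is at most $Ck$ and the variance is at most $Ck^2$.

*Coordinates outside $S$ with $\phi(x_j)\le1/k$.* By (b), their sum has $L^2$ norm at most $C\sum\phi(x_j)^2\le Ck$.

*The remaining set $U$.* Here $|U|\le k^3$. By (3) and (b), $|F_{x_j}^{(i)}(0)|\le Ck\sqrt{i!}$ for all $i$. Taylor expansion and (c) then give $|F_{x_j}^{(i)}(\theta_j)|\le Ck\vartheta^m$ for $i<m$. So the components of degree below $m$ have total $L^2$ norm at most $Ck^4\vartheta^m\le Ck$.

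The absolute row sums of $R_{UU}^{\circ m}$ are at most $1+2^m(1+k^3\vartheta^m)\le C$. By (4) and (b), the components of degree at least $m$ also contribute at most $Ck$. ∎

### 2.2 The estimator

We use two independent samples of size $n$. This is harmless: halving $n$ changes $\tau$ and $\lambda$ by bounded factors, and (1) persists with $\gamma/2$.

Put $r=\sqrt{k\log p/n}$. Let $\|A\|_{\rm sp}$ be the maximum of $u^\top Av$ over $3k$-sparse unit vectors $u,v$.

From the first sample, compute the least-squares estimator $\hat\beta$ over $k$-sparse vectors. Let $\hat\sigma^2$ be its mean squared residual, and put $\underline v=\hat\sigma^2-n^{-\gamma/3}/\log p$.

Let $(X,y)$ be the second sample. Put $\hat\Sigma=X^\top X/n$ and $\tilde y=y-X\hat\beta$. For a large constant $C_1$, solve two programs that involve only $X$.

**(P1)** Find $g\in\mathbb R^n$ with $\|g\|\le C_1k$ such that $x=(\xi-X^\top g/\sqrt n)/C_1$ satisfies $\sum_j\phi(x_j)\le k^2$.

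**(P2)** Find $0\preceq W\preceq MI$ with $\|W\hat\Sigma-I\|_{\rm sp}\le C_1r$ and $\|W\hat\Sigma W-W\|_{\rm sp}\le C_1r$.

Choose the solutions measurably, and output $0$ if either program is infeasible. Put $Q=W\hat\Sigma W$ and $B=\sqrt{M+1}$. Draw independent $\zeta_j\sim N(0,(B^2-\underline vQ_{jj})_+)$, and set
$$Z=\frac1B\Big(\frac{WX^\top\tilde y}{\sqrt n}+\zeta\Big),\qquad 
\hat L=\xi^\top\hat\beta+\frac1{\sqrt n}\Big(g^\top\tilde y+C_1B\sum_jf_{x_j}(Z_j)\Big).$$

### 2.3 Analysis

We use two standard bounds, each holding with probability $1-o(1)$. They follow from Bernstein's inequality, a net, and a union bound over supports [18].

- For fixed matrices $A,A'$ of bounded norm, $\|A(\hat\Sigma-\Sigma)A'\|_{\rm sp}\le Cr$.
- For all $2k$-sparse $v$, $|\varepsilon^\top Xv|\le C\sqrt{k\log p}\,\|Xv\|$.

**The pilot.** On the first sample, $v=\beta-\hat\beta$ satisfies $\|Xv\|^2\le2|\varepsilon^\top Xv|\le Ck\log p$. Hence
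$$\hat\sigma^2-\sigma^2=O_P(r^2+n^{-1/2})=O_P(n^{-\gamma/2}/\log p).$$
Put $\mu=\sqrt n(\beta-\hat\beta)$, which is $2k$-sparse. With probability $1-o(1)$,
$$\|\mu\|\le C\sqrt{k\log p},\qquad 0\le\sigma^2-\underline v\le2n^{-\gamma/3}/\log p.\tag{5}$$

**Feasibility.** The matrix $W=\Sigma^{-1}$ solves (P2) with probability $1-o(1)$.

For (P1), write $\xi=\xi'+\xi''$, where $\xi'$ keeps the coordinates with $\psi_j=\tau^2\xi_j^2$. Then
$$\|\xi'\|\le k/\tau\le\sqrt n/\ell,\qquad \sum_j\phi(\xi''_j)\le k^2.$$
Take $g=X\Sigma^{-1}\xi'/\sqrt n$. Then $E\|g\|^2\le Mk^2$, and $C_1x=\xi''+z$ with $z=\xi'-\hat\Sigma\Sigma^{-1}\xi'$.

Bernstein's inequality gives $P(\ell|z_j|>t)\le2e^{-ct^2}$ for $t\le\sqrt n$. So the event $\mathcal E=\{\ell\|z\|_\infty\le\sqrt n\}$ has probability $1-o(1)$, and $E[e^{(\ell z_j/C_0)^2};\mathcal E]\le2$ for a constant $C_0$. For every $t\neq0$,
$$\phi\big(t/(2\ell)\big)\le\exp(t^2/2-4\ell^2/t^2)\le\exp(t^2-\ell).$$
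Therefore
$$E\Big[\sum_j\phi\big(z_j/(2C_0)\big);\mathcal E\Big]\le2pe^{-\ell}\le2k^2 .$$
Now use Markov's inequality, the bound $\phi((a+b)/2)\le\phi(a)+\phi(b)$, and the scaling property of $\phi$. For large $C_1$, (P1) is feasible with probability at least $1-\alpha/4$.

**The error.** Since $\tilde y=X\mu/\sqrt n+\varepsilon$,
$$\sqrt n(\hat L-\xi^\top\beta)=g^\top\varepsilon+C_1B\Big(\sum_jf_{x_j}(Z_j)-x^\top\mu/B\Big).\tag{6}$$
Condition on the first sample and on $X$, and assume (5) and feasibility.

Represent $\zeta_j$ as $\zeta_j'+\zeta_j''$, with independent Gaussian terms of variances $B^2-\sigma^2Q_{jj}$ and $(\sigma^2-\underline v)Q_{jj}$. With probability $1-o(1)$, $\|\zeta''\|_\infty\le Cn^{-\gamma/6}$. Condition on such a $\zeta''$.

Then $Z\sim N(\theta,R)$ with
$$\theta=(W\hat\Sigma\mu+\zeta'')/B,\qquad R_{jj}=1,\qquad R_{ij}=\sigma^2Q_{ij}/B^2\quad(i\ne j).$$
By (P2), the assumptions of Lemma 2 on $R$ hold with $A=W/M$ and any $S$ of size at most $3k$.

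Let $\Delta=(W\hat\Sigma-I)\mu$. Let $S$ consist of the support of $\mu$ and the positions of the $k$ largest $|\Delta_j|$. By (P2) and (5), $\|\Delta_S\|\le Cr\sqrt{k\log p}\le C\sqrt k\,n^{-\gamma/2}$. Hence, for large $n$,
$$\|\theta_{S^c}\|_\infty\le\vartheta,\qquad\|(\theta-\mu/B)_S\|_1\le k\vartheta .$$
By (2), $\|x\|_\infty\le\sqrt{1+2\log k}$. It follows that $|\sum_{j\in S}x_j\theta_j-x^\top\mu/B|\le k$.

Lemma 2 now bounds the conditional $L^2$ norm of (6) by $Ck$. By Chebyshev's inequality, $|\hat L-\xi^\top\beta|\le Ck/\sqrt n$ with probability at least $1-\alpha/2$. Replacing $\hat L$ by its median over $\zeta$ removes the randomization and at most doubles the failure probability. This proves the upper bound. ∎

**A polynomial-time version.** Use a lasso pilot, for which $\|\mu\|_1\le Ck\sqrt{\log p}$ with probability $1-o(1)$ [19]. Relax the constraint on $x$ in (P1) to $\|x\|_\infty\le\sqrt{1+2\log k}$, and omit (P2) and the nonlinear term. The error is then $(g^\top\varepsilon-C_1x^\top\mu)/\sqrt n$. This gives a valid interval of length $O(k\log p/\sqrt n)$.

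## 3. Three lemmas for the lower bound

### 3.1 Reduction to a Gaussian location model

Given $\mu\in\mathbb R^p$ and $\Gamma\succ0$, put $a=\Gamma\mu/\sqrt{2n}$ and
$$\Sigma=\Gamma+aa^\top,\qquad\sigma^2=\Big(1+\frac{\mu^\top\Gamma\mu}{2n}\Big)^{-1},\qquad\beta=\frac{\sigma^2\mu}{\sqrt{2n}}.\tag{7}$$
Let $\mathbf Y$ be a matrix with independent rows indexed by $0,\dots,n$. Row $0$ has law $N(\Gamma\mu,\Gamma)$, and the other rows have law $N(0,\Gamma)$.

**Lemma 3.** Regression data with parameters (7) can be simulated from $\mathbf Y$ with total variation error $o(1)$, without knowing $(\mu,\Gamma)$.

*Proof.* Let $y_i\sim N(0,1)$ and $X_i\mid y_i\sim N(y_ia,\Gamma)$. Then $\operatorname{Cov}(X_i)=\Sigma$, $E X_iy_i=a=\Sigma\beta$, and $1-a^\top\beta=\sigma^2$. So this is the regression model (7).

Draw $y\sim N(0,I_n)$. With probability $1-o(1)$, $\|y\|^2\le2n$. In that case multiply $\mathbf Y$ on the left by an orthogonal matrix whose column $0$ is $(\sqrt{2n-\|y\|^2},\,y)/\sqrt{2n}$. Rows $1,\dots,n$ of the result have the required law given $y$. ∎

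### 3.2 Making a small shift sparse

Let $\varphi$ be the $N(0,1/2)$ density.

**Lemma 4.** Let $m\ge1$ be an integer, and let $h\in\mathbb R$ satisfy $w:=10\sqrt m\,|h|\le1/2$. There are probability measures $\mathsf D(h,m)$ and $\mathsf Q(h,m)$ on $[-\sqrt m,\sqrt m]$ such that:

- each puts mass at least $1-w$ at $0$;
- $\mathsf D$ is symmetric and depends on $h$ only through $|h|$, and $\mathsf Q$ has mean $h$;
- $\chi^2(\mathsf Q*\varphi\,\|\,\delta_h*\mathsf D*\varphi)\le2w^22^{-m}$.

*Proof.* Let $R=\sqrt m/4$, so $|h|\le R/2$. For a polynomial $P$ of degree at most $m$, Bernstein's inequality states $|P'(u)|\le m\sup_{[-R,R]}|P|/\sqrt{R^2-u^2}$. Hence
$$|P(h)-P(0)|\le(w/2)\sup_{[-R,R]}|P|.$$
By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu_h$ on $[-R,R]$, of total mass $\|\nu_h\|\le w/2$, with $\int P\,d\nu_h=P(h)-P(0)$ for all such $P$. Choose $\nu_{-h}$ to be its reflection.

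Let $\varrho=|\nu_h|+|\nu_{-h}|$, which has mass $w'\le w$. Define
$$\mathsf D=(1-w')\delta_0+\varrho,\qquad\mathsf D'=(1-w')(\delta_{-h}-\nu_{-h})+\varrho,\qquad\mathsf Q=\delta_h*\mathsf D'.$$
These are probability measures, and $\mathsf D$ and $\mathsf D'$ have the same first $m$ moments. This gives the first two claims.

For $i>m$, the $i$th moments of $\mathsf D$ and $\mathsf D'$ differ by an amount $\Delta_i$ with $|\Delta_i|\le|h|^i+wR^i/2\le wR^i$. We have $\mathsf D*\varphi\ge\varphi/2$ and $\int\varphi(z-u)\varphi(z-u')/\varphi(z)\,dz=e^{2uu'}$. So the divergence is at most
$$2\sum_{i>m}\frac{2^i\Delta_i^2}{i!}\le2w^2\sum_{i>m}\Big(\frac{em}{8i}\Big)^i\le2w^22^{-m}.\qquad∎$$

### 3.3 Hiding a sign in a chain of sparse factors

Let $T=\lfloor8/\gamma\rfloor+1$, $d=2T+2$ and $\rho=\min(1,M-1)/16$. Let $K_\pm$ be the symmetric tridiagonal matrix indexed by $0,\dots,d$, with diagonal entries $2\rho$ and off-diagonal entries $\rho$, except that the $(T+1,T+2)$ entry is $\pm\rho$. Then $0\preceq K_\pm\preceq4\rho I\preceq I$.

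**Lemma 5.** For every $\eta\in(0,1)$ there is $C_*\ge1$ such that the following holds for large $n$, with $s=C_*n/\log n$.

Let $f_0,\dots,f_d\in\mathbb R^{n+1}$ be the columns of a Gaussian matrix whose rows are independent with covariance $K_\pm$. Suppose its mean is the same for both signs, vanishes outside columns $0,1,d$, and has squared Frobenius norm at most $n$.

Independently, let $v_1,\dots,v_d$ have independent symmetric entries in $\{0,\pm s^{-1/2}\}$. Suppose $\pi_{ij}=P(v_{ij}\ne0)$ satisfies
$$\sum_{i,j}\pi_{ij}\le(d+1)s,\qquad\sum_{i,j}\pi_{ij}^2\le s^2n^{-1-3\gamma/4}.$$
Observe $Y_0=f_0+E_0$ and $Y_i=f_iv_i^\top+E_i$ for $1\le i\le d$, with independent standard Gaussian noise. Then the laws of the observations under the two signs are within $\eta$ in total variation.

*Proof.* We simulate the observations approximately from side information whose law does not depend on the sign. Put
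$$\kappa=n^{-\gamma/8},\qquad\Lambda=48dT^2/\eta,\qquad a_t=\Lambda n\kappa^{t-1},\qquad C_*=\max(8\Lambda,64d)/\gamma .$$

**Step 1: side information.** In round $0$, reveal $Y_0$. Let $I_t=\{1,\dots,t\}\cup\{d+1-t,\dots,d\}$. In round $t=1,\dots,T$, reveal
$$P_{i,t}=v_i+a_t^{-1/2}\zeta_{i,t},\qquad Q_{i,t}=f_i+\kappa^{-t/2}\zeta'_{i,t}\qquad(i\in I_t),$$
with fresh standard Gaussian noise.

Let $\bar f_{i,t}$ and $\bar v_{i,t}$ be the conditional means after round $t$, and set them to $0$ for $t=-1$. Let $\Delta f_{i,t}=\bar f_{i,t}-\bar f_{i,t-1}$, and define $\Delta v_{i,t}$ in the same way. Since $K_\pm$ is tridiagonal, both increments vanish unless $i\in I_{t+1}$.

Neither $T+1$ nor $T+2$ lies in $I_T$. So the law of the side information does not depend on the sign, and neither do the functions that give these conditional means.

**Step 2: the increments are small.** Consider a Gaussian row with covariance at most $I$. An observation of precision $\kappa^t$ changes its conditional mean by a vector with covariance at most $\kappa^tI$. For $t=0$, use $\sum_{i\ge1}E\|f_i\|^2\le3dn$ instead. In both cases,
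$$\sum_iE\|\Delta f_{i,t}\|^2\le3dn\kappa^t.\tag{8}$$

Now consider one entry $v$, with $P(v\neq0)=\pi$. Its observations so far are equivalent to $O_a=\sqrt a\,v+N(0,1)$, where the total precision satisfies $a\le2\Lambda n$. Let $q_0$ and $q_1$ be the densities of $O_a$ given $v=0$ and given $v\ne0$. By convexity of $1/x$,
$$E\big[\operatorname{Var}(v\mid O_a)^2\big]\le\frac{E[P(v\ne0\mid O_a)^2]}{s^2}=\frac{\pi^2}{s^2}\int\frac{q_1^2}{(1-\pi)q_0+\pi q_1}\le\frac{\pi^2}{s^2}e^{a/s}\le\frac{\pi^2}{s^2}n^{\gamma/4}.\tag{9}$$
These bounds sum over all entries to at most $n^{-1-\gamma/2}=\kappa^4/n$.

We use the identity $\frac{d}{da}E\operatorname{Var}(v\mid O_a)=-E[\operatorname{Var}(v\mid O_a)^2]$ from [20]. Together with orthogonality of martingale increments, it gives
$$\sum_iE\|\Delta v_{i,t}\|^2\le a_t\kappa^4/n=\Lambda\kappa^{t+3}.\tag{10}$$
By (8), (10) and Markov's inequality, with probability at least $1-\eta/4-o(1)$,
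$$\|\Delta f_{i,t}\|^2\le\frac{a_{t+1}}{4T},\qquad\|\Delta v_{i,t}\|^2\le\frac{\kappa^{t+1}}{4T}\qquad\text{for all }i\text{ and }0\le t<T.\tag{11}$$

**Step 3: simulation.** Drop the index $i$. Telescoping gives
$$fv^\top=\sum_{t=0}^T\Big[\Delta f_t(v-\bar v_{t-1})^\top+(f-\bar f_t)\Delta v_t^\top\Big]+R,\qquad R=(f-\bar f_T)(v-\bar v_T)^\top.$$
Call the $t=T$ summand $R'$. In the other summands, replace $v$ by $P_{t+1}$ and $f$ by $Q_{t+1}$, and call the resulting sum $H$. By Step 1, $H$ is a function of the side information that does not depend on the sign. We have
$$fv^\top+N=H+R'+R,\qquad N=\sum_{t<T}\Big[a_{t+1}^{-1/2}\Delta f_t\,\zeta_{t+1}^\top+\kappa^{-(t+1)/2}\zeta'_{t+1}\Delta v_t^\top\Big].$$

Condition on all the $f_i$ and $v_i$ and on rounds $0,\dots,t$. The terms of $N$ with index $t$ are then independent centered Gaussian matrices. Each has covariance at most $I/(4T)$ if its inequality in (11) holds.

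Replace a term by zero if its inequality fails, which is decided by round $t$. Then add fresh Gaussian noise to bring the term's covariance to exactly $I/(4T)$. Let $N^0$ be the sum of the truncated terms, and let $N^1$ be the sum of the added noises.

Each completed term has a fixed conditional law given the past. So $N^0+N^1$ is white noise of variance $1/2$. It is independent across $i$, and independent of $Y_0$ and all the $f_i,v_i$.

With further independent white noise $E'$ of variance $1/2$, we may therefore realize each $Y_i$ as $fv^\top+N^0+N^1+E'$. On the event (11), this equals
$$(H+N^1)+(R'+R+E').$$
The first bracket is generated from the side information without knowing the sign. It remains to show that, jointly with the side information, the second bracket can be replaced by $E'$ at a total variation cost of $o(1)$.

By (8) and (10), $\|R'\|_F=O_P(\sqrt{n\kappa^T})=o_P(1)$. So deleting $R'$ costs $o(1)$.

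**Step 4: the remainder $R$.** Condition on the side information. The matrix with columns $\tilde f_i=f_i-\bar f_{i,T}$ has independent centered Gaussian rows with covariance at most $I$. Independently, the entries of the vectors $\tilde v_i=v_i-\bar v_{i,T}$ are independent, centered and bounded by $2/\sqrt s$. By (9), their conditional variances $\sigma_{ij}^2$ satisfy
$$\omega:=\sum_{i,j}\sigma_{ij}^4=O_P(n^{-1-\gamma/2}).$$

Restrict the mixture over $R$ to the event $\sum_i\|\tilde f_i\|^2\le2dn$, which has probability $1-o(1)$. Let $\mathcal R$ be the density of this restricted mixture with respect to the law of $E'$.

Let stars denote an independent copy, and put $z_i=\langle\tilde f_i,\tilde f_i^*\rangle$. Then $E\mathcal R^2$ is the expectation of $\exp\big(2\sum_iz_i\langle\tilde v_i,\tilde v_i^*\rangle\big)$, with both copies restricted.

Given the $z_i$, the variables $U_{ij}=2z_i\tilde v_{ij}\tilde v_{ij}^*$ are independent and centered. They satisfy $|U_{ij}|\le16dn/s\le(\gamma/4)\log n$. Hence $Ee^{U_{ij}}\le\exp(2n^{\gamma/4}z_i^2\sigma_{ij}^4)$.

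Now drop the restriction on the unstarred copy. Given the starred copy, $z$ is centered Gaussian with covariance at most $2dnI$. So, with probability $1-o(1)$ over the side information,
$$E\mathcal R^2\le(1-8dn^{1+\gamma/4}\omega)^{-d/2}=1+o_P(1).$$
Since $E\mathcal R=1-o(1)$, we get $E|\mathcal R-1|=o_P(1)$. Deleting $R$ therefore costs $o(1)$.

Both observation laws are thus within $\eta/4+o(1)$ of one common law. ∎

## 4. The lower bound

Put $\eta=(1-2\alpha)/8$. We construct two priors on $(\mu,\Gamma)$, labelled $\pm$, with the following properties.

- **(I)** With probability at least $1-\eta$, the parameters (7) lie in $\Theta$ and $\pm\xi^\top\beta\ge ck/\sqrt n$.
- **(II)** The two laws of the regression data are within $2\eta$ in total variation.

These properties prove the lower bound. Under the $+$ prior, with probability at least $1-\alpha-\eta$, the parameter lies in $\Theta$ and a valid interval reaches $ck/\sqrt n$. By (I) and (II), the interval also reaches $-ck/\sqrt n$ with probability at least $1-\alpha-3\eta$. Its worst-case expected length is therefore at least $(1-2\alpha-4\eta)\,2ck/\sqrt n$.

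We choose a small constant $\delta$, then a large constant $k_0$, and then take $n$ large. Constants $C$ below do not depend on $\delta$. Splitting according to whether $\xi_j^{-2}\le\log p$ and using (2), we have
$$\sum_{0<|\xi_j|\le1}\psi_j/\xi_j^2\le k^2\log p+e.\tag{12}$$

**Bounded $k$.** Suppose $k<k_0$. Take $\Gamma=I$ and $\mu=\pm\delta e_j/\xi_j$. Here $j$ is a fixed index with $|\xi_j|>1$ if one exists. Otherwise $j$ is drawn with probabilities $\psi_j/k^2$.

In the first case, the $\chi^2$ divergence of $\mathbf Y$ from pure noise is at most $e^{\delta^2}-1$. In the second case it is
$$\sum_j(\psi_j/k^2)^2(e^{\delta^2/\xi_j^2}-1)\le e\delta^2.$$
Also $\xi^\top\mu=\pm\delta$, and $\|\mu\|^2=o_P(n)$ by (12). So (I) and (II) hold. From now on, assume $k\ge k_0$.

### 4.1 The priors

Let $J$ index the $\lceil p/2\rceil$ largest $|\xi_j|$, so that $\sum_{j\in J}\psi_j\ge k^2/2$. Put
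$$J_0=\{j\in J:0<|\xi_j|\le1\},\quad J_1=\{j\in J:|\xi_j|>1,\ \psi_j\le8k\},\quad J_2=\{j\in J:\psi_j>8k\}.$$
Then $|J_2|\le k/8$.

Set $h_j=\delta\psi_j/(k\xi_j)$ on $J_1\cup J_2$, and $h_j=0$ elsewhere. Since $\psi_j\le\tau^2\xi_j^2$, we have $\|h\|\le\delta\tau$. Write $h=\|h\|u$, with $u$ a unit vector supported on $J$.

We next choose $d$, $s$, a matrix $K$ and a vector $b=(b_0,\dots,b_d)$ with $b_0=\pm\|h\|$. There are three cases. When $\tau>2$, note that $\|h\|\le2\delta k\ell/\sqrt n$ and, by (1), $k\ge n^\gamma/4$.

**Case A: $\tau\le2$.** Take $d=0$ and $K=0$.

**Case B: $\tau>2$ and $p\ge k^2$.** Take $d=1$, $s=k/8$ and $t=\sqrt{\delta k\ell/n}$. Put
$$K=\rho\begin{pmatrix}1&\pm t\\ \pm t&t^2\end{pmatrix},\qquad b_1=-\frac{(1+\rho)\|h\|}{\rho t}.$$
Then $(I+K)b=Ae_d$, with the same scalar $A$ for both signs. Also $\|b\|^2+A^2\le C\delta k\ell$.

**Case C: $\tau>2$ and $p<k^2$.** Take $d$, $s$ and $K=K_\pm$ from Lemma 5. The $(0,d)$ entry of $(I+K_+)^{-1}$ is the nonzero constant $(-\rho)^d/\det(I+K_+)$. Choose $A$ so that $b=A(I+K_+)^{-1}e_d$ has $b_0=\|h\|$. For the minus sign, negate $b_0,\dots,b_{T+1}$.

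Again $(I+K)b=Ae_d$ for both signs. Since $\ell\le2$, we have $\|b\|+|A|\le C\delta k/\sqrt n$.

**The covariance.** In Cases B and C, choose disjoint blocks $B_1,\dots,B_d\subset J^c$, each of size $p'=\lfloor p/(3d)\rfloor$. Let $v_i$ be supported on $B_i$. Its entries there are independent and symmetric, take values in $\{0,\pm s^{-1/2}\}$, and are nonzero with probability $s/p'$. In all cases, set
$$V=[u,v_1,\dots,v_d],\qquad\Gamma=I+VKV^\top,\qquad\mu^0=Vb.$$
The columns of $V$ are orthogonal, and $\|v_i\|^2=1+O_P(s^{-1/2})$. So $I\preceq\Gamma\preceq(1+8\rho)I$ with probability $1-o(1)$.

**The coefficients.** The vector $\mu^0$ need not be $k$-sparse, and we use Lemma 4 to repair this.

Let $\mathcal D$ consist of $J_1$ and, in Case C only, the supports of $v_1,\dots,v_d$. Put $m_j=\lceil\log_2\psi_j\rceil$ on $J_1$ and $m_j=\lceil\log_2n\rceil$ on $\mathcal D\setminus J_1$. Put $w_j=10\sqrt{m_j}\,|\mu_j^0|$. By (2), $1\le m_j\le4\xi_j^2$ on $J_1$. Therefore
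$$w_j\le20\delta\psi_j/k\ \text{ on }J_1,\qquad w_j\le C\delta k/s\ \text{ on }\mathcal D\setminus J_1,\qquad E\sum_{j\in\mathcal D}w_j\le C\delta k.\tag{13}$$
In particular, $w_j\le1/2$ for small $\delta$.

Given $V$, draw the coordinates of $\mu$ independently:

- on $\mathcal D$, let $\mu_j\sim\mathsf Q(\mu_j^0,m_j)$;
- on $J_0$, let $\mu_j=\pm1/(2\xi_j)$ with probability $\delta\psi_j/k$, and $\mu_j=0$ otherwise, where $\pm$ is the label of the prior;
- elsewhere, let $\mu_j=\mu_j^0$.

Under each prior, the coordinates of $\mu$ are also independent unconditionally.

### 4.2 Proof of (I)

**Sparsity.** By (13), $E\|\mu\|_0\le C\delta k+k/8+k/8\le k/2$. Chebyshev's inequality gives $P(\|\mu\|_0>k)\le2/k$.

**Eigenvalues and noise.** On $\mathcal D$ we have $E[\mu_j^2\mid V]\le w_jm_j$. Together with (12), (13) and the bounds on $b$, this gives $E\|\mu\|^2\le Ck\log p=o(n)$. So with probability $1-o(1)$, the parameters (7) satisfy $I\preceq\Sigma\preceq MI$ and $1/2\le\sigma^2\le1$.

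**Separation.** The coordinates outside $J$ are centered. Hence
$$\pm E\,\xi^\top\mu\ge\frac\delta{2k}\sum_{j\in J}\psi_j\ge\frac{\delta k}4 .$$
The variance of $\xi^\top\mu$ has three parts.

- The set $J_0$ contributes at most $k$.
- On $J_1$ we have $|\xi_j|\le\sqrt{8k}$. So $J_1$ contributes at most $\sum_{J_1}10\delta|\xi_j|m_j^{3/2}\psi_j/k\le C(k\log k)^{3/2}$.
- Outside $J$ we have $\psi_j\le2k^2/p$. In Case B, (2) gives $\xi_j^2\le C/\ell$, so the contribution is at most $Cb_1^2/\ell\le Ck$. In Case C, $\xi_j^2\le2k^2/p$, so by (13) the contribution is at most $Ck^3(\log n)/p=o(k^2)$.

For large $k_0$ and $n$, Chebyshev's inequality gives $\pm\xi^\top\mu\ge\delta k/8$ with probability at least $1-\eta/2$. This proves (I).

### 4.3 Proof of (II)

By Lemma 3, it suffices to compare the two laws of $\mathbf Y$.

**Step 1: replace $\mu$ by $\mu^0+D$.** Given $V$, let $D_j\sim\mathsf D(\mu_j^0,m_j)$ independently on $\mathcal D$, and let $D_j=0$ elsewhere. The joint law of $(V,D)$ is the same for both signs.

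Condition on $V$, and assume $\Gamma\preceq2I$. Row $0$ of $\mathbf Y$ is $\Gamma(\mu+N(0,\Gamma^{-1}))$, so it can be simulated from $\mu+N(0,I/2)$. Compare this vector with $\mu^0+D+N(0,I/2)$. Both have independent coordinates, and the coordinatewise $\chi^2$ divergences are bounded as follows.

- On $J_0$, (2) gives the bound $(\delta\psi_j/k)^2e^{1/(2\xi_j^2)}\le e\delta^2\psi_j/k^2$.
- On $J_1$, Lemma 4 and (13) give the bound $2w_j^2/\psi_j\le800\delta^2\psi_j/k^2$.
- On $\mathcal D\setminus J_1$, Lemma 4 gives the bound $w_j/n$.

These sum to at most $C\delta^2+o_P(1)$. So the replacement costs at most $C\delta+o(1)$ in total variation.

Now reveal $D$ to the statistician and subtract it from row $0$. In Case A, what remains is a shift by $\pm h$ in white noise. The distance between the two laws is at most $\|h\|\le2\delta$, which finishes that case.

**Step 2: factor form in Cases B and C.** Put $z=u^\top D$, so $Ez^2\le C\log n$. The mean of row $0$ is now
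$$\Gamma(Vb+D)-D=V(Ae_d+zKe_0)+VK\big[(V^\top V-I)b+(V^\top D-ze_0)\big].$$
The last term has norm $o_P(1)$ in both cases:

- In Case B, $V^\top D=ze_0$. The norm is $O_P(t|b_1|/\sqrt s)=O_P(\ell\sqrt{k/n})$.
- In Case C, $\|b\|/\sqrt s=o(1)$. Also $E(v_i^\top D)^2\le Ck(\log n)/s=o(1)$, by (13) and (1).

Since $\Gamma\succeq I$, deleting this term costs $o(1)$. Given $D$, the data then have the form
$$f_0u^\top+\sum_{i=1}^df_iv_i^\top+E.$$
Here $E$ is white noise. The matrix $[f_0,\dots,f_d]$ is conditionally independent of $V$ and has independent Gaussian rows with covariance $K$. Its row $0$ has mean $Ae_d+zKe_0$, and its other rows are centered.

**Step 3, Case B.** We have $E\|f_1\|^2\le C\delta k\ell$. So $\|f_1\|^2\le\sqrt\delta\,s\ell$, except with probability $C\sqrt\delta$.

Condition on $D$, on $f_0$ and on such an $f_1$. Compare the data with the same data after deleting $f_1v_1^\top$. With $v_1^*$ an independent copy of $v_1$,
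$$1+\chi^2=Ee^{\|f_1\|^2\langle v_1,v_1^*\rangle}\le\exp\Big(\frac{s^2}{p'}\big(e^{\sqrt\delta\ell}-1\big)\Big)\le\exp\Big(\frac{s^2}{p'}\sqrt\delta\,e^\ell\Big)\le e^{C\sqrt\delta}.$$
After the deletion, the law of $(D,\ f_0u^\top+E)$ does not depend on the sign. So the two laws are within $C\delta^{1/4}$.

**Step 3, Case C.** With probability at least $1-C\delta-o(1)$, we have $\|D\|_0\le k$ and $\|Ae_d+zKe_0\|^2\le n$. Condition on such a $D$. The mean $Ae_d+zKe_0$ is supported on $\{0,1,d\}$ and does not depend on the sign.

The entries $v_{ij}$ remain independent and symmetric. Their conditional probabilities of being nonzero satisfy $\pi_{ij}=1$ if $D_j\ne0$, and $\pi_{ij}\le s/p'$ otherwise. By (1),
$$\sum_{i,j}\pi_{ij}\le k+ds\le(d+1)s,\qquad\frac1{s^2}\sum_{i,j}\pi_{ij}^2\le\frac k{s^2}+\frac d{p'}\le Cn^{-1-\gamma}.$$
The columns in $J$ are equivalent to $f_0+N(0,I)$ together with independent noise. So Lemma 5 applies and bounds the conditional distance by $\eta$.

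In every case, the total distance is at most $\eta+C\delta^{1/4}+o(1)$. This is at most $2\eta$ for small $\delta$ and large $n$. Property (II) follows, and the theorem is proved. ∎
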